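\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[left=3cm,right=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\st}{\trianglelefteq}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\NA}{\mathrm{NA}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title{Common suborders of large sets of reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a weak form of Baumgartner's axiom can hold at many cardinals at once. Starting from GCH, we make $\mf c$ a prescribed regular cardinal and arrange the following whenever $\aleph_1<\kappa<\mf c$ is regular and not the successor of a singular cardinal: given $\kappa$-dense $X,Y\subseteq\mb R$, some order automorphism of $\mb R$ maps a $\kappa$-dense part of $X$ into $Y$. In particular, it is consistent that $\mf c>\aleph_\omega$ and, for all $n\geq2$, any two sets of reals of size $\aleph_n$ have a common suborder of size $\aleph_n$. No large cardinals are used. We also refute a conjecture of D. T. Soukup on strongly surjective orders and answer his questions about their size.
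\end{abstract}
\maketitle

\section{Introduction}

A set of reals is \emph{$\kappa$-dense} if it has exactly $\kappa$ points in every nonempty open interval, and $\BA_\kappa$ says that any two such sets are order isomorphic. J. Baumgartner proved the consistency of $\BA_{\aleph_1}$ in 1973 \cite{B73} and asked about $\aleph_2$ \cite{B82}. J. Moore and S. Todorcevic reduced this question to a combinatorial principle on $\omega_2$ \cite{MT}, and J. Krueger recently split their principle into two parts, each consistent with CH \cite{Kr}. A consistency proof for $\BA_{\aleph_2}$ from large cardinals was announced by I. Neeman (see \cite[Section 2]{So}). All of this work is specific to $\aleph_2$.

The most basic obstacle to $\BA_\kappa$ is a pair of sets of size $\kappa$ without a common suborder of size $\kappa$. Such pairs exist for $\kappa=\mf c$, by a diagonalization going back to W. Sierpi\'nski \cite{Si}. Can they be eliminated at $\aleph_3$, or at all the $\aleph_n$ together? We study the following consequence of $\BA_\kappa$, modelled on the nearness axioms which U. Abraham, M. Rubin and S. Shelah considered for $\kappa=\aleph_1$ \cite{ARS}:
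\begin{quote}
$\NA_\kappa$: if $X,Y\subseteq\mb R$ are $\kappa$-dense then there is an increasing bijection $h:\mb R\to\mb R$ such that $h[X]\cap Y$ is $\kappa$-dense.
\end{quote}

\begin{theorem}\label{main}
Assume GCH and let $\lambda>\aleph_2$ be regular. There is a cofinality preserving extension in which $\mf c=\lambda$ and $\NA_\kappa$ holds for every regular $\kappa$ with $\aleph_2\leq\kappa<\lambda$ which is not the successor of a singular cardinal.
\end{theorem}

A set of reals of regular uncountable size $\kappa$ contains a copy of a $\kappa$-dense set. So $\lambda=\aleph_{\omega+1}$ gives:

\begin{cor}
If ZFC is consistent then so is the following: $\mf c>\aleph_\omega$ and, for each $2\leq n<\omega$, any two sets of reals of size $\aleph_n$ have order isomorphic subsets of size $\aleph_n$.
\end{cor}

We know of no earlier consistency proof of this property for any regular $\kappa$ with $\aleph_3\leq\kappa\leq\mf c$, even from large cardinals. We should say clearly that we do not obtain $\BA_\kappa$ itself: our maps need not send all of $X$ into $Y$.

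The plan is to choose $\kappa$ pairs from $X\times Y$ and force with their finite increasing subsets. For the ccc, the pairs must be independent over every countable part of the preceding iteration, apart from countably many exceptions. In Section \ref{sec:iterand}, we add closed sets to these conditions. As a result, suitable countable parts of the iteration become complete subforcings which depend only on their isomorphism type. In Section \ref{sec:systems}, we use this to isolate a form of independence which survives amalgamation. In Section \ref{sec:prep}, we choose the pairs generically, using approximations of all regular sizes at once. Theorem \ref{main} is proved in Section \ref{sec:proof}.

Several ingredients have well known ancestors. Lemma \ref{dup} is the duplication argument of \cite{B73,ARS}. The treatment of subiterations is inspired by Souslin forcing \cite{JS} and by correct diagrams in template iterations \cite{Br}. The preparation descends from Baumgartner's thinning of almost disjoint families \cite{B76}. Shelah has combined preparations with ccc iterations to get large homogeneous sets for colourings of the reals \cite{Sh546,Sh26}; in those partition relations, the homogeneous set is smaller than the coloured one.

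Our starting point was Soukup's paper \cite{So}, where $\BA_\kappa$ appears as the source of large \emph{strongly surjective} real orders, i.e. orders with a weakly increasing map onto each nonempty suborder \cite{CCM}. In Section \ref{sec:ss}, we show that much less suffices for this purpose, and we settle the questions on cardinality raised there. We close with open problems.

\subsection{Notation}
Stronger conditions are smaller. We write $P\lessdot P'$ if $P$ is a complete suborder of $P'$. If $G\subseteq P$ is generic then the quotient $P'/G$ consists of the conditions compatible with all members of $G$. We call $r\in P$ a \emph{reduction} of $p\in P'$ if every extension of $r$ in $P$ is compatible with $p$. Closed sets are reinterpreted in extensions through their codes. Until Section \ref{sec:ss}, we work with $(0,1)$ in place of $\mb R$.

\section{Increasing sets with closed side conditions}\label{sec:iterand}

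Two elements of $[0,1]^2$ are \emph{adjacent} if one is strictly below the other in both coordinates. A finite list is a \emph{chain} if its entries are pairwise adjacent. Two tuples in $([0,1]^2)^n$ are adjacent if they are adjacent at each of the $n$ places. A nonempty closed $C\subseteq([0,1]^2)^n$ is \emph{thick} if every open set meeting $C$ contains two adjacent members of $C$. For $n=0$, the one-point space counts as thick.

Let $E$ be a set of objects called \emph{edges}, each with a \emph{value} in $(0,1)^2$. The poset $Q(E)$ consists of the pairs $(e,C)$ where $e\subseteq E$ is finite, $C\subseteq([0,1]^2)^n$ is thick for some $n$, and for each $c\in C$ the values of $e$ and the entries of $c$ together form a chain. We abbreviate the last statement as ``$e,c$ is a chain''. Put $(e',C')\leq(e,C)$ if $e\subseteq e'$ and, for some injection $i:n\to n'$, we have $c\circ i\in C$ for all $c\in C'$.

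Applying thickness in a small neighbourhood of any member of $C$, we see that
\begin{equation}\label{two}
\text{every condition $(e,C)$ has $c_0,c_1\in C$ such that $e,c_0,c_1$ is a chain.}
\end{equation}

\begin{lemma}\label{compat}
$(e,C)$ and $(e',C')$ are compatible iff $e\cup e',c,c'$ is a chain for some $c\in C$ and $c'\in C'$.
\end{lemma}
\begin{proof}
Given a common extension with injections $i,i'$, apply \eqref{two} to it and take $c_0\circ i$ and $c_1\circ i'$. Conversely, for small enough neighbourhoods $O\ni c$ and $O'\ni c'$, the pair $(e\cup e',\overline{C\cap O}\times\overline{C'\cap O'})$ is a common extension.
\end{proof}

Thus thickness, the order and compatibility are absolute between transitive models. If $E$ is countable then $Q(E)$ is $\sigma$-linked: classify conditions by $e$ and by small rational boxes around the tuples in \eqref{two}.

Finitely many reals are \emph{independent} over a model $\mathsf M$ if they can be listed as $x_1,\dots,x_m$ with $x_i\notin\mathsf M[x_1,\dots,x_{i-1}]$ for all $i$.

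\begin{lemma}\label{dup}
Suppose that $F\subseteq[0,1]^m$ is a closed set coded in $\mathsf M$ which contains a tuple independent over $\mathsf M$. Then there are $y,y'\in F$ with $y_i<y'_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $(x_1,\dots,x_m)$ be the tuple, listed as above. The section of $F$ over $(x_1,\dots,x_{m-1})$ is coded in $\mathsf M[x_1,\dots,x_{m-1}]$ and contains $x_m$, so it is not a singleton. Hence it meets two closed rational intervals $J<J'$. The set of $(m-1)$-tuples whose section meets both $J$ and $J'$ is closed and coded in $\mathsf M$. Apply induction to this set.
\end{proof}

\section{Countable iterations and their amalgams}\label{sec:systems}

We define systems $W$, posets $P(W)$ and a relation $Z\st W$ (``$Z$ is \emph{strong} in $W$'') by a simultaneous recursion, which is justified below.

A \emph{system} $W$ is a countable set of \emph{stages} and edges. The stages are well ordered and each stage $k$ has an ordinal \emph{rank} $\rk(k)$; ranks need not increase along the order. Each edge is attached to a stage, and $W\uhr k$ consists of the stages before $k$ and their edges.

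A \emph{point} $x$ consists of a system $\supp(x)$ and a $P(\supp(x))$-name, also written $x$, for an element of $(0,1)$. Every edge at $k$ has two points, whose supports must be strong in $W\uhr k$. The value of the edge is the pair of these two reals. Points are labelled, so we count them as different even if their data agree.

The poset $P(W)$ is the finite support iteration along the stages of $W$ which at $k$ uses $Q(E_k)$, where $E_k$ is the set of edges at $k$. It is ccc and does not depend on the ranks. We only use hereditarily countable names, and conditions in which the sets $e$ and the numbers $n$ are given outright.

Suppose that $W_0\cap W_1=Z$ is a subsystem of both $W_0$ and $W_1$. The \emph{amalgam} $W_0\oplus_ZW_1$ is their union, ordered as follows. Stages $\alpha\in W_0\setminus Z$ and $\beta\in W_1\setminus Z$ are compared through $Z$ if they determine different cuts of $Z$, and otherwise $\alpha<\beta$. So in each gap of $Z$, all stages of $W_0$ come first.

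\begin{dfn}\label{free}
Let $Z\st W$ and let $T$ be a nonempty finite set of points whose supports are strong in $W$. We say that $T$ is \emph{$\rho$-free over $Z$ in $W$} if there is a \emph{witness} $(x,W^\circ,N,U)$, where $x\in T$ and the rest are systems, such that
\begin{enumerate}
\item $W^\circ\st W$, $W^\circ\st U$, and $Z$ and all supports of points of $T$ are strong in $W^\circ$;
\item $N\st U$, and $Z$ and all supports of points of $T\setminus\{x\}$ are strong in $N$;
\item all stages in $U\setminus W^\circ$ and in $U\setminus N$ have rank below $\rho$;
\item if $U'$ is a copy of $U$ over $N$, and $x'$ is the copy of $x$, then $P(U\oplus_NU')$ forces $x\neq x'$.
\end{enumerate}
A subsystem $Z$ of $W$ is \emph{strong} in $W$ if, for every stage $k\in Z$, each nonempty finite set of points of edges in $W\setminus Z$ at $k$ is $\rk(k)$-free over $Z\uhr k$ in $W\uhr k$.
\end{dfn}

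Note that $\st$ passes to initial segments. The recursion is on the \emph{weight} of $W$, the ordinal sum of $\omega_1^{\rk(k)+1}$ along the stages $k$ of $W$.

\begin{obs}\label{weight}
If $U$ arises from a subsystem of $W\uhr k$ by inserting countably many stages of rank below $\rk(k)$, then $U$ has smaller weight than $W$.
\end{obs}
\begin{proof}
Let $\varepsilon=\omega_1^{\rk(k)+1}$. Any countable sum of terms coming from ranks below $\rk(k)$ is less than $\varepsilon$, so it is absorbed by a subsequent term of rank at least $\rk(k)$. Hence $U$ has weight less than $\beta+\varepsilon$, where $\beta$ is the weight of $W\uhr k$.
\end{proof}

By (3), this applies to $U$ and $U\oplus_NU'$ in the clause for the stage $k$. Parts (a)--(d) of the next lemma are proved along the same recursion. They ensure that the names and amalgams above make sense.

\begin{mlemma}\label{ml}\leavevmode
\begin{enumerate}[(a)]
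\item $\st$ is transitive.
\item If $Z\st W_0,W_1$ then $W=W_0\oplus_ZW_1$ is a system, and $N_0\cup N_1\st W$ whenever $Z\st N_i\st W_i$ for $i<2$.
\item If $Z\st W$ then $P(Z)\lessdot P(W)$.
\item In (b), if $G$ is $P(Z)$-generic and $p_i\in P(W_i)/G$ for $i<2$, then $p_0$ and $p_1$ are compatible in $P(W)$.
\item If $T$ is $\rho$-free over $Z$ in $W$, with $x$ in the witness, then $P(W)$ forces that $x$ is not in the model generated by the $P(Z)$-generic and the other reals of $T$.
\item In (b), if $T$ is $\rho$-free over $Z$ in $W_i$ then it is $\rho$-free over $W_{1-i}$ in $W$.
\end{enumerate}
\end{mlemma}

\begin{proof}
We prove (a)--(d) by induction on the weight of $W$. The arguments for (e) and (f) are used inside the induction only for $W\uhr k$ and $\rho=\rk(k)$, where all the systems involved have smaller weight. Once the induction is finished they apply in general.

(a) Let $Z_0\st Z\st W$, let $k\in Z_0$, and let $T$ be a set of points of edges in $W\setminus Z_0$ at $k$. If some of them come from edges outside $Z$, take a witness for those points over $Z\uhr k$. It works for $T$ over $Z_0\uhr k$, since $Z_0\uhr k$ and the remaining supports are strong in $Z\uhr k$. Otherwise, take the witness given by $Z_0\st Z$. It works because $W^\circ\st Z\uhr k\st W\uhr k$.

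(b) Fix a stage $k$ and let a superscript minus denote the part below $k$. Then $W^-=W_0^-\oplus_{Z^-}W_1^-$. By induction $W_i^-\st W^-$, so the supports of the points at $k$ are strong in $W^-$. Hence $W$ is a system, and so is $N_0\cup N_1$ for the same reason.

Now let $k\in N_0\cup N_1$ and let $T$ be a set of points of edges at $k$ outside $N_0\cup N_1$. Suppose that the set $T_1$ of those coming from $W_1$ is nonempty. Then $k\in N_1$. Take a witness $(x,W^\circ,N,U)$ for $T_1$ over $N_1^-$ in $W_1^-$, arranging that $U\cap W_0=Z^-$. We claim that
\[
(x,\ W_0^-\cup W^\circ,\ W_0^-\cup N,\ W_0^-\oplus_{Z^-}U)
\]
is a witness for $T$ over $(N_0\cup N_1)^-$. Clause (3) is clear, so Observation \ref{weight} lets us use the induction hypothesis. Clauses (1) and (2) then follow from (a) and (b). The stages of $W_0^-$ lie at the beginning of the gaps of $Z^-$, so they separate no two stages of $U$ in the same gap of $N$. Therefore the amalgam in clause (4) is
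\[
W_0^-\oplus_{Z^-}(U\oplus_NU').
\]
Here $U\oplus_NU'$ is strong by (b), so $x\neq x'$ is still forced by (c).

If $T_1$ is empty, argue symmetrically, adding $W_1^-$ at the end of the gaps. The same computation proves (f).

(e) Suppose that $p\in P(U)$ forces $x$ to equal a $P(N)$-name. Take a $P(N)$-generic $G$ with $p\in P(U)/G$. The copy of $p$ lies in $P(U')/G$, so by (d) the two conditions have a common extension. It forces $x=x'$, contradicting (4). Thus $P(U)$ forces $x$ out of the $P(N)$-extension, which by (2) contains the model in question. By (1), the conclusion of (e) concerns only the $P(W^\circ)$-generic, so it transfers from $P(U)$ to $P(W)$.

(c) Limit steps and stages outside $Z$ cause no difficulty, so suppose that $W$ has a last stage $k\in Z$. Order and incompatibility are preserved by Lemma \ref{compat}. We have to find reductions.

Call $(p,(e,\dot C))$ \emph{boxed} if $p$ forces the values of $e$ and the entries of members of $\dot C$ into fixed closed rational rectangles, one for each edge and each place, which are pairwise adjacent. Boxed conditions are dense. Fix one, and let $y$ be the tuple of values of $e\setminus Z$. Let $G$ be $P(Z\uhr k)$-generic with $p\in P(W\uhr k)/G$. In $V[G]$, let $D$ be the closed set of all $d$ such that, for every open rational box $O\ni d$, some extension of $p$ in the quotient forces that $\{y\}\times\dot C$ meets $O$. Then $p$ forces $\{y\}\times\dot C\subseteq D$.

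We check that $D$ is thick. Let an open rational box $O=O'\times O''$ meet $D$, and pass to a generic extension for the quotient, containing $p$, in which $\{y\}\times C$ meets $O$. Choose closed rational boxes $B\subseteq O'$ containing $y$ and $B_0,B_1\subseteq O''$ meeting $C$, with all members of $B_0$ adjacent to all members of $B_1$. Let $F$ be the set of $z\in B$ such that the section of $D$ over $z$ meets both $B_0$ and $B_1$. This closed set is coded in $V[G]$ and contains $y$. Since $Z\st W$, repeated use of (e) shows that the reals in $y$ are independent over $V[G]$. By Lemma \ref{dup}, $F$ contains two adjacent tuples, and hence so does $D\cap O$. This is absolute to $V[G]$.

So $(e\cap Z,D)$ is a condition of $Q(E_k\cap Z)$ in $V[G]$. Let $(e',C')$ extend it there, via $i$, and take $c_0,c_1\in C'$ as in \eqref{two}. Since $c_1\circ i\in D$, some extension of $p$ in the quotient forces that $\{y\}\times\dot C$ has a member as close to $c_1\circ i$ as we like. If it is close enough then it forms a chain with $e'$ and $c_0$, so $(e',C')$ and $(e,\dot C)$ are compatible by Lemma \ref{compat}. Therefore $(r,(e\cap Z,\dot D))$ is a reduction of $(p,(e,\dot C))$ whenever $r$ is a reduction of $p$.

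(d) Since supports are finite, we may assume that $W$ has a last stage $k$. If $k\notin Z$, at most one of the conditions uses $k$, and we apply induction to the restrictions.

Let $k\in Z$ and write $G=G^-*K$. The reductions of the boxed extensions of $p_i$ are predense below the projection of $p_i$ to the completion of $P(Z)$. So $p_i$ has a boxed extension $(p_i',(e_i,\dot C_i))$ such that $p_i'$ is in the quotient over $G^-$ and the associated pair $(e_i\cap Z,D_i)$ belongs to $K$. By Lemma \ref{compat}, there are $d_i\in D_i$ such that $(e_0\cup e_1)\cap Z,d_0,d_1$ is a chain. Fix small neighbourhoods of the entries of this chain.

Extend each $p_i'$ in its quotient to force that $\{y_i\}\times\dot C_i$ meets the neighbourhood of $d_i$, and that the values of $(e_0\cup e_1)\cap Z$ lie in their neighbourhoods. By induction the two resulting conditions have a common extension. By Lemma \ref{compat}, it forces that $(e_0,\dot C_0)$ and $(e_1,\dot C_1)$ are compatible.
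\end{proof}

General ranks were needed only for the induction. From now on, the systems we build are \emph{standard}: their stages are ordinals in the natural order, and $\rk(k)=k$.

\begin{lemma}\label{restr}
Let $W$ be standard and $Z,X\st W$.
\begin{enumerate}[(a)]
\item $Z\cap X\st X$.
\item Suppose that all stages of $W$ are below $\rho$, that $T$ is $\rho$-free over $Z$ in $W$, and that the supports of its points are strong in $X$. Then $T$ is $\rho$-free over $Z\cap X$ in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the stages. Part (b) follows from (a) for the same $W$: replace $W^\circ$ by $W^\circ\cap X$ in the witness. For (a), let $k\in Z\cap X$. The supports of the points of $Z\cap X$ at $k$ are strong in $(Z\cap X)\uhr k$ by (a) for $W\uhr k$, and the required freeness at $k$ is (b) for $W\uhr k$.
\end{proof}

\section{The preparation}\label{sec:prep}

Assume GCH, fix $\lambda$, and let $R$ be the set of regular cardinals in $[\omega_1,\lambda]$. We define sets $\mc U_k$ and forcing notions $\mb S_k$ by recursion on $k\leq\lambda$, and let $\mb S=\mb S_\lambda$.

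The set $\mc U_k$ consists of the stages $j<k$ and the edges at these stages. An edge at $j$ is a tuple $(j,g,x,y)$, where $g\in\mb S_j$ and $x,y$ are points whose supports are strong in the system $b(g)$ defined below. We call $g$ the \emph{guard} of the edge. A subset of $\mc U_k$ is \emph{closed} if, along with each edge, it contains its stage and includes the supports of its points.

A condition $p\in\mb S_k$ is a $\subseteq$-increasing sequence $\langle S^p_\mu:\mu\in R\rangle$ of closed subsets of $\mc U_k$ such that
\begin{itemize}
\item $|S^p_\mu|<\mu$ for all $\mu$, and
\item $p\uhr j\leq g$ for each edge $(j,g,x,y)$ in the \emph{bottom} $b(p)=S^p_{\omega_1}$.
\end{itemize}
Here $p\uhr j=\langle S^p_\mu\cap\mc U_j:\mu\in R\rangle$. We obtain $p^{\geq\mu}$ from $p$ by making the sets with index below $\mu$ empty. Unions of conditions are taken coordinatewise.

Before defining the order, we fix some terms for an extension $V[H]$ by $\mb S_j$. Let
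\[
\mc W=\{Z:Z\st b(p)\text{ for some }p\in H\}.
\]
The bottoms will form a $\st$-directed family of standard systems. So, by Lemma \ref{restr}, $\mc W$ is closed under finite intersections and $\subseteq$ agrees with $\st$ on $\mc W$. A set $S$ is \emph{strong} if $W\cap S\in\mc W$ for all $W\in\mc W$. An edge at $j$ is \emph{live} if its guard is in $H$.

A nonempty finite set $T$ of points with supports in $\mc W$ is \emph{$j$-free over $S$} if it is $j$-free over every $Z\in\mc W$ with $Z\subseteq S$. The ambient system may be any member of $\mc W$ which includes $Z$ and the supports; by Lemma \ref{restr}, the choice does not matter.

\begin{dfn}
Let $Z\subseteq S^p_\mu$ be closed. We say that $p$ \emph{protects $Z$ at $\mu$} if, for every stage $j\in Z$, the condition $(p\uhr j)^{\geq\mu}$ forces in $\mb S_j$ that each nonempty finite set of points of live edges in $S^p_\mu\setminus Z$ at $j$ is $j$-free over $Z$.

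We put $p\leq q$ if, for all $\mu\in R$, we have $S^q_\mu\subseteq S^p_\mu$ and $p$ protects $S^q_\mu$ at $\mu$.
\end{dfn}

Clearly the maps $p\mapsto p\uhr j$ and $p\mapsto p^{\geq\mu}$ preserve the order, and $p$ extends both of its images. A condition can always be extended by adding stages, or by adding edges at new stages to sets other than the bottom, as long as the sets remain closed, increasing and of the right size.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}[(a)]
\item $b(p)$ is a standard system. If $p$ protects $Z$ at $\mu$ then $b(p)\cap Z\st b(p)$. Hence $p\leq q$ implies $b(q)\st b(p)$, and $p^{\geq\mu}$ forces that $S^p_\mu$ is strong.
\item If $p$ protects $Z$ at $\mu$ then $p$ protects $Z\cap S^p_\nu$ at each $\nu<\mu$, and every $p'\leq p$ protects $Z$ at $\mu$. In particular, $\leq$ is transitive.
\item The union of a decreasing sequence of fewer than $\mu$ conditions of the form $p^{\geq\mu}$ is a lower bound for it. In particular, $\mb S_k$ is $\sigma$-closed.
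\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$. The notions of Section \ref{sec:systems} involve only countable objects, so they are absolute to extensions by $\mb S_j$ for $j<k$.

(a) If $(j,g,x,y)\in b(p)$ then the two supports are strong in $b(g)\st b(p)\uhr j$. The condition $p\uhr j$ forces that all edges of $b(p)$ at $j$ are live and, by induction, that $(b(p)\cap Z)\uhr j\in\mc W$. So protection gives exactly the clause at $j$ for $b(p)\cap Z\st b(p)$. The last assertion follows by applying this to the extensions of $p^{\geq\mu}$ and using Lemma \ref{restr}.

(b) The first assertion is immediate. For the second, work below $(p'\uhr j)^{\geq\mu}$, where $j\in Z$, and let $T$ be a set of points of live edges in $S^{p'}_\mu\setminus Z$ at $j$. If all these edges are in $S^p_\mu$, use the assumption on $p$. Otherwise, the points of the edges outside $S^p_\mu$ form a set which is $j$-free over $S^p_\mu$. Since $S^p_\mu$ is strong, any $Z_0\in\mc W$ inside $Z$ lies, together with the remaining supports, in a single member of $\mc W$ inside $S^p_\mu$. A witness over that member is a witness for $T$ over $Z_0$.

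(c) A finite set of edges in a coordinate of the union already occurs in that coordinate of one term of the sequence. By induction, the restriction of the union to $j$ extends the restriction of that term.
\end{proof}

Call $(p,q)$ a \emph{good pair} if the following hold for all $\mu\in R$, where $Z_\mu=S^p_\mu\cap S^q_\mu$:
\begin{itemize}
\item both $p$ and $q$ protect $Z_\mu$ at $\mu$;
\item if $\alpha\in S^p_\mu\setminus Z_\mu$ and $\beta\in S^q_\mu\setminus Z_\mu$ are stages with $\alpha<\beta$, then a stage of $Z_\mu$ lies between them.
\end{itemize}

\begin{lemma}\label{amalg}
Let $(p,q)$ be a good pair in $\mb S_k$.
\begin{enumerate}[(a)]
\item $p\cup q$ is a condition extending $p$ and $q$.
\item $(p\cup q)^{\geq\mu}$ forces in $\mb S_k$ that if $T$ is $k$-free over $Z_\mu$ and its supports lie in one of $S^p_\mu,S^q_\mu$, then $T$ is $k$-free over the other.
\end{enumerate}
\end{lemma}
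\begin{proof}
By induction on $k$; restrictions of good pairs are good. For (a), the requirement on guards follows from (a) for the restrictions. If an edge of $S^q_\mu\setminus S^p_\mu$ has its stage $j$ in $S^p_\mu$, then $j\in Z_\mu$. So protection of $S^p_\mu$ follows from the protection of $Z_\mu$ by $q$ and (b) for $j$. The same goes for $S^q_\mu$.

For (b), note that $S^p_\mu$, $S^q_\mu$ and their union are strong, by (a) and Lemma \ref{basic}(a). Cofinally many $W\in\mc W$ contain a separating stage from $Z_\mu$ for each of their pairs $\alpha<\beta$ as in the definition. Indeed, we can add countably many such stages to any condition, and they create no new pairs. For such $W$,
\[
W\cap(S^p_\mu\cup S^q_\mu)=(W\cap S^q_\mu)\oplus_{W\cap Z_\mu}(W\cap S^p_\mu).
\]
Now apply Lemma \ref{ml}(f).
\end{proof}

If $q\leq p\uhr k$ in $\mb S_k$ then $(p,q)$ is a good pair, so $\mb S_k\lessdot\mb S$. Thus, for sets and supports inside $\mc U_k$, being $k$-free makes sense in an extension $V[H]$ by $\mb S$ and depends only on $H\cap\mb S_k$. In $V[H]$, we let $\mf S=\bigcup\mc W$. The family $\mc W$ is countably directed and $\mf S$ contains all stages below $\lambda$.

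Let $\mu\in R$ be less than $\lambda$. A \emph{$\mu$-frame} is a pair $(M,u)$ as follows. The model $M\prec H(\chi)$, for a large $\chi$, has size $\mu$, contains $\mb S$, includes $\mu+1$, and is closed under sequences of length less than $\mu$. The condition $u$ is the union of a decreasing $\mu$-sequence from $M$ in the poset $\{p^{\geq\mu^+}:p\in\mb S\}$ which meets all dense open subsets of that poset lying in $M$. We always write
\[
A=S^u_{\mu^+}.
\]
Then $M\cap\lambda\subseteq A\subseteq M$, and $u$ forces that $A$ is strong.

By Lemma \ref{basic}(c), for any $p$ there is a $\mu$-frame with $p$ and any given parameters in $M$ and with $u\leq p^{\geq\mu^+}$. Then $(p,u)$ is a good pair, so $p\cup u\leq p,u$.

Call $r\leq u$ \emph{prepared} if each $S^r_\nu$ contains, with each stage $\alpha$, the least ordinal of $(M\cap\lambda)\setminus\alpha$, when there is one. Prepared conditions are dense below $u$.

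\begin{lemma}\label{reflect}
Let $(M,u)$ be a $\mu$-frame, let $r\leq u$ be prepared, and let $D\in M$ contain an extension of $r$. Then there is $q\in D\cap M$ such that $(r,q)$ is a good pair and
\[
S^r_\nu\cap A\subseteq S^q_\nu\subseteq A\quad(\nu\leq\mu),\qquad S^q_\nu\subseteq S^r_\nu\quad(\nu>\mu).
\]
\end{lemma}
\begin{proof}
Let $Z_\nu=S^r_\nu\cap A$ for $\nu\leq\mu$. This increasing sequence has its union in $[M]^{<\mu}$, so it belongs to $M$. As $r$ protects $A$ at $\mu^+$, every extension of $r$ protects $Z_\nu$ at $\nu$.

Let $D^*\in M$ be the set of $q\in D$ such that $Z_\nu\subseteq S^q_\nu$ and $q$ protects $Z_\nu$ at $\nu$, for all $\nu\leq\mu$. Some term $u_i$ of the sequence defining $u$ either extends $q^{\geq\mu^+}$ for some $q\in D^*$, or has no extension with this property. The second alternative fails because $D^*$ contains an extension of $r$. By elementarity we get such a $q$ in $M$.

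Since $r\leq u\leq q^{\geq\mu^+}$, the displayed inclusions hold, and both conditions protect the intersections. Finally, let $\nu\leq\mu$ and let $\alpha<\beta$ be stages with $\alpha\in S^r_\nu\setminus Z_\nu$ and $\beta\in S^q_\nu\setminus Z_\nu$. Then $\alpha\notin M$ and $\beta\in M$. The next ordinal of $M$ after $\alpha$ is in $Z_\nu$ and lies between them.
\end{proof}

\begin{cor}\label{preserve}
If $(M,u)$ is a frame then $u$ is $(M,\mb S)$-generic and forces $\mf S\cap M\subseteq A$. The forcing $\mb S$ preserves cofinalities.
\end{cor}
\begin{proof}
Apply Lemma \ref{reflect} to the dense sets in $M$, and to the sets $\{q:t\in b(q)\}$ for $t\in M$. By genericity, for $\mu\in R$ below $\lambda$, each new set of $\mu$ ordinals is covered by an old one of size $\mu$. Also, $\mb S$ is $\sigma$-closed, and $|\mb S|=\lambda$ because $\lambda^{<\lambda}=\lambda$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:proof}

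In an extension $V[H]$ by $\mb S$, let
\[
P_k=\bigcup\{P(W):W\in\mc W,\ W\subseteq\mc U_k\}\quad\text{and}\quad P=P_\lambda.
\]
By Lemma \ref{ml}(c), $P(W)\lessdot P$ for all $W\in\mc W$. Let $E_k$ now be the set of all edges of $\mf S$ at $k$. Our model is the extension by $\mb S*\dot P$.

\begin{lemma}\label{ccc}
$P$ is ccc and is equivalent to the finite support iteration of the posets $Q(E_k)$. It forces $\mf c=\lambda$.
\end{lemma}
\begin{proof}
At limit $k$, the poset $P_k$ is the direct limit of the earlier ones. Suppose that $P_k$ is ccc. Then every real it adds has a $P(W)$-name for some $W\in\mc W$, so $P_{k+1}$ is dense in $P_k*\dot Q(E_k)$.

In an extension by $P_k$, consider conditions $(e_\xi,C_\xi)$ for $\xi<\omega_1$. After shrinking the sets $C_\xi$ and thinning out, we may assume the following. The $e_\xi$ form a $\Delta$-system of sets of equal size. All the conditions use the same pairwise adjacent rational rectangles for their edges and places. All $C_\xi$ meet two fixed boxes such that each member of the first is adjacent to each member of the second.

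Let $y_\xi$ list the values of the edges of $e_\xi$ outside the root. By Lemma \ref{compat}, it suffices to find $\xi\neq\eta$ with $y_\xi$ adjacent to $y_\eta$; we may assume that these tuples are nonempty. The closure $F$ of $\{y_\xi:\xi<\omega_1\}$ is coded in the $P(W\uhr k)$-extension for some $W\in\mc W$ containing $k$. Pick $\xi$ such that the edges listed by $y_\xi$ are outside $W$. They belong to a member of $\mc W$ in which $W$ is strong. So, by Lemma \ref{ml}(e), the reals in $y_\xi$ are independent over the $P(W\uhr k)$-extension. Lemma \ref{dup} gives two adjacent members of $F$. As adjacency is open and irreflexive, we get the desired $\xi\neq\eta$.

Finally, $|P|=\lambda=\lambda^{\aleph_0}$, and a finite support iteration of nontrivial posets adds Cohen reals cofinally often.
\end{proof}

The next lemma turns the fact that a real is new into freeness.

\begin{lemma}\label{new}
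Let $(M,u)$ be a frame. Then $u$ forces the following. Suppose that $x$ is a point with support in $\mc W$, and that $P$ forces $x$ out of the $P(Z)$-extension for every $Z\in\mc W$ with $Z\subseteq A$. Then $\{x\}$ is $j$-free over $A$ whenever $A\cup\supp(x)\subseteq\mc U_j$.
\end{lemma}
\begin{proof}
Fix $x$, $j$ and a countable $Z_0\subseteq A$. Let $r\leq u$ be a prepared condition which forces the hypothesis and has $Z_0,\supp(x)\st b(r)$. Put $U=b(r)\uhr j$ and $Z=b(r)\cap A$, so that $Z_0\st Z\st U$.

Let $D$ be the set of conditions whose bottom has a strong subsystem isomorphic to $U$ over $Z$, ignoring ranks. Then $r\in D$, and $D\in M$ because $M$ is closed under countable sequences. Take $q$ from Lemma \ref{reflect}, with a copy $U'\st b(q)$ of $U$. We have $b(r\cup q)=b(q)\oplus_Zb(r)$, so $U'\oplus_ZU$ is strong in $b(r\cup q)$ by Lemma \ref{ml}(b).

Since $U'\subseteq A$, the condition $r\cup q$ forces that $P$ makes $x$ different from its copy $x'$. Hence $P(U'\oplus_ZU)$ forces $x\neq x'$. This poset does not depend on the ranks, so $(x,U,Z,U)$ is a witness for $\{x\}$ over $Z_0$.
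\end{proof}

From now on, $\kappa$ is as in Theorem \ref{main}. So every cardinal below $\kappa$ is at most some $\mu\in R$ with $\mu<\kappa$.

\begin{lemma}\label{catch}
In $V[H]$, let $\dot X_n,\dot Y_n$ $(n<\omega)$ be $P$-names for subsets of $(0,1)$ of size $\kappa$. There is a stage $k$ such that, for every $n$, at least $\kappa$ edges in $E_k$ have their value forced into $\dot X_n\times\dot Y_n$.
\end{lemma}
\begin{proof}
Work in $V$, below a condition $p_0$ forcing the hypothesis. Say that $q\leq p_0$ \emph{serves} $(n,Z)$ if there are points $x,y$, with supports strong in $b(q)$, such that $q$ forces the following two statements:
\begin{itemize}
\item $P$ forces $(x,y)\in\dot X_n\times\dot Y_n$;
\item each nonempty subset of $\{x,y\}$ is $j$-free over $Z$, for every $j$ with $q\in\mb S_j$.
\end{itemize}

First, we show that every $p\leq p_0$ has an extension serving $(n,S^p_\kappa)$. Take a $\mu$-frame with $p\in M$, $u\leq p^{\geq\mu^+}$ and $|S^p_\kappa|\leq\mu<\kappa$. Then $p\cup u$ forces $\mf S\cap S^p_\kappa\subseteq A$. The $P(Z)$-extensions of $V$, for countable $Z\subseteq A$, contain at most $\mu^{\aleph_0}=\mu$ reals altogether. So there is a $P$-name for an element of $\dot X_n$ which lies in none of them, and by the ccc it is given by a point $x$ with support in $\mc W$. By Lemma \ref{new}, $\{x\}$ is free over $A$. Extend to a condition $p'$ which decides $x$ and has $\supp(x)\st b(p')$.

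Repeat this with $p'$ and $\dot Y_n$, obtaining $y$ which is free over a strong set including $\mf S\cap S^{p'}_\kappa$. That set includes $\supp(x)$, so $\{y\}$ and $\{x,y\}$ are also free over $S^p_\kappa$, as required.

Next, fix a $\kappa$-frame $(M,u)$ such that $M$ contains $p_0$ and the names, and $u\leq p_0^{\geq\kappa^+}$. Let $\sup(M\cap\lambda)<k<\lambda$. Let $K$ be the set of edges $(k,g,x,y)$ with $g,x,y\in M$ and both supports included in $A$, so $|K|\leq\kappa$. Obtain $p_1\leq p_0\cup u$ by adding the new stage $k$ to all coordinates, and $K$ to the coordinates above $\kappa$. We claim that $p_1$ forces $k$ to be as required.

Let $r\leq p_1$ be prepared, let $n<\omega$, and put $Z=S^r_\kappa\cap A\in M$. Some extension of $r$ serves $(n,Z)$. So Lemma \ref{reflect} gives $q\in M$ serving $(n,Z)$, with points $x,y\in M$, such that $(r,q)$ is a good pair and $S^r_\kappa\cap S^q_\kappa=Z$. Note that $q\in\mb S_k$ and that $t=(k,q,x,y)\in K$. Let $r^+$ be $r\cup q$ with $t$ added to all coordinates $\nu\leq\kappa$; the higher ones contain $t$ already.

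We check that $r^+$ is a condition extending $r$ and $q$. Below $k$, this is Lemma \ref{amalg}(a), which also shows that $r^+\uhr k$ extends the guard of $t$. At the stage $k$, the only edge that may be new over $r$ is $t$. Suppose that $\nu\leq\kappa$, that $(r^+\uhr k)^{\geq\nu}$ is in the generic filter, and that $t$ is live. Then $q$ is in the filter, so the nonempty subsets of $\{x,y\}$ are $k$-free over $Z$. By Lemma \ref{amalg}(b), they are $k$-free over $S^r_\kappa\supseteq S^r_\nu$. Above $k$, no edge is new over $r$, so protection is trivial and the requirement on guards follows by induction. Finally, $q$ has no stages from $k$ on.

Thus $r^+$ forces that $t\in E_k$ and that its value lies in $\dot X_n\times\dot Y_n$. Moreover $t\notin S^r_\kappa$, since otherwise $\{x\}$ would be free over its own support, contrary to Lemma \ref{ml}(e).

It follows that no $r\leq p_1$ forces all edges of $E_k$ with value in $\dot X_n\times\dot Y_n$ to lie in $S^r_\kappa$. But by Corollary \ref{preserve}, applied to a $\mu$-frame with $\mu<\kappa$, every subset of $\mf S$ of size less than $\kappa$ is included in $S^r_\kappa$ for some $r\in H$. So there are at least $\kappa$ such edges.
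\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cofinalities are preserved and $\mf c=\lambda$, by Corollary \ref{preserve} and Lemma \ref{ccc}. In $V[H]$, let $\dot X,\dot Y$ be $P$-names for $\kappa$-dense subsets of $(0,1)$. Apply Lemma \ref{catch} to the pairs $(\dot X\cap I,\dot Y\cap J)$, where $I,J$ are rational intervals, to get a stage $k$. Call an edge of $E_k$ \emph{chosen} if it occurs in the generic filter for $Q(E_k)$. Let $f$ be the set of values of chosen edges which lie in $X\times Y$. This is an increasing partial function from $X$ to $Y$, and distinct chosen edges have distinct values.

Fix an interval $I_0$ and, in the extension by $P_k$, a condition $(e,C)$. The tuples of $C$ in which a given real coordinate is $0$, or is $1$, form a closed set with no adjacent pair. By thickness, this set is nowhere dense in $C$. So some $c\in C$ has all its entries in $(0,1)^2$. There is a rational rectangle $I\times J$, with $I\subseteq I_0$, whose closure is adjacent to every member of the finite chain $e,c$. Shrink $C$ to the closure $C'$ of a small neighbourhood of $c$ in $C$.

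Then $(e\cup\{t\},C')$ is a condition for each of the at least $\kappa$ edges $t$ with value forced into $(\dot X\cap I)\times(\dot Y\cap J)$. As $Q(E_k)$ is ccc and $\kappa$ is regular and uncountable, some extension of $(e,C')$ forces that $\kappa$ of them are chosen. So the domain of $f$ is $\kappa$-dense, and symmetrically so is its range. Hence $f$ extends to an increasing bijection of $(0,1)$, which witnesses $\NA_\kappa$.
\end{proof}

\section{The size of strongly surjective orders}\label{sec:ss}

Soukup conjectured that $\mathrm{MA}_{\aleph_1}$ does not give uncountable strongly surjective sets of reals. He also asked whether a strongly surjective order can have size greater than $\aleph_2$, size $\mf c>\aleph_1$, or size $2^{\aleph_1}$ \cite[Section 6]{So}. These questions have short answers, independent of the preceding sections.

\begin{prop}\label{ssreal}
If $\emptyset\neq X\subseteq\mb R$ and $|X|<\mf p$ then $L=X+\mb Q$ is strongly surjective.
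\end{prop}
\begin{proof}
Let $\emptyset\neq K\subseteq L$. Choose a countable $D\subseteq K$ which meets all nonempty open intervals of $K$ and contains its endpoints and all points with an immediate neighbour. Obtain $K'$ from $K$ by replacing each point of $D$ with a copy of $L$. As $K'$ maps onto $K$, it is enough to show that $L\cong K'$.

Both orders are separable and dense without endpoints. Every interval of $K'$ includes a copy of an interval of $L$, and $K'$ is a countable union of copies of suborders of $L$. Using rational translations, we see that each of the two orders is covered by countably many sets embeddable in any given interval of the other. So there is a countable family $\mc F$ of increasing partial maps from $L$ to $K'$ such that each point of either order is matched by members of $\mc F$ with a dense set of points of the other.

Following the method of \cite{ARS}, force with the finite increasing subsets of $\bigcup\mc F$. Separate the pairs of a condition by an increasing sequence of rectangles from a countable base, and record a member of $\mc F$ through each pair. Conditions with the same record have an increasing union, so the poset is $\sigma$-centered. Any point can be added to the domain or the range. Bell's theorem \cite{Be}, that Martin's axiom holds for $\sigma$-centered posets and fewer than $\mf p$ dense sets, now gives an isomorphism.
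\end{proof}

The next proof extends the counting argument of \cite[Section 3]{So}.

\begin{prop}\label{ssbound}
If $L$ is an infinite strongly surjective order then $L$ is an Aronszajn line or $2^{|L|}=\mf c$.
\end{prop}
\begin{proof}
We use the following facts from \cite{So}: $L$ has no monotone $\omega_1$-sequence, it has at most $\mf c$ convex subsets, and if $\mf c<2^{\aleph_1}$ then $L$ is countable or Aronszajn. Let $\mu$ be least with $2^\mu>\mf c$. It is regular, since otherwise $2^\mu=(2^{<\mu})^{\cf\mu}=\mf c$. So it suffices to refute $\aleph_2\leq\mu\leq|L|$.

We claim that $L$ realizes at least $\mu$ cuts over some $D\in[L]^{<\mu}$. Otherwise, build increasing sets $D_\xi\in[L]^{<\mu}$ for $\xi<\omega_1$ such that $D_{\xi+1}$ realizes every cut over $D_\xi$ realized in $L$. Take $x$ outside their union, and $d_\xi\in D_{\xi+1}$ in the same cut as $x$ over $D_\xi$. The $d_\xi$ on either side of $x$ form a monotone sequence, a contradiction.

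Let $B\subseteq L\setminus D$ consist of $\mu$ points in distinct cuts over $D$. For $S\subseteq B$, take a weakly increasing surjection $f:L\to D\cup S$. A point $x\in B$ lies in $S$ iff some element of $L$ is above $f^{-1}(d)$ for all $d<x$ in $D$ and below $f^{-1}(d)$ for all $d>x$ in $D$. So $S$ is determined by the convex sets $f^{-1}(d)$, and $2^\mu\leq\mf c^{|D|}=\mf c$, a contradiction.
\end{proof}

Thus the conjecture is false, and under MA there are strongly surjective sets of reals of every infinite size below $\mf c$. Since Aronszajn lines have size $\aleph_1$, no strongly surjective order has size $2^{\aleph_1}$, or size $\mf c>\aleph_1$.

\section{Open problems}

Our stages are never required to have an edge at a prescribed real. Such a requirement would create new edges whenever two conditions are amalgamated, and we do not know how to preserve freeness in their presence.

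\begin{prob}
Is $\BA_{\aleph_3}$ consistent? Is it at least consistent that $\mf c>\aleph_3$ and a single set of reals of size $\aleph_3$ embeds into all others of that size?
\end{prob}

We used that the two reals of an edge can be chosen one after the other.

\begin{prob}
Is it consistent that $\mf c>\aleph_\omega$ and, for all $n\geq2$, every real function of size $\aleph_n$ has a monotone restriction of size $\aleph_n$?
\end{prob}

Finally, the restriction on $\kappa$ comes from Lemma \ref{catch}.

\begin{prob}
Is $\NA_{\aleph_{\omega+1}}$ consistent with $\mf c>\aleph_{\omega+1}$? Can $\NA_\kappa$ hold for all uncountable $\kappa<\mf c$ when $\mf c>\aleph_3$, or together with MA?
\end{prob}

\begin{thebibliography}{99}
\bibitem{ARS} U. Abraham, M. Rubin, S. Shelah, On the consistency of some partition theorems for continuous colorings, and the structure of $\aleph_1$-dense real order types, Ann. Pure Appl. Logic 29 (1985), 123--206.
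\bibitem{B73} J. E. Baumgartner, All $\aleph_1$-dense sets of reals can be isomorphic, Fund. Math. 79 (1973), 101--106.
\bibitem{B76} J. E. Baumgartner, Almost-disjoint sets, the dense set problem and the partition calculus, Ann. Math. Logic 9 (1976), 401--439.
\bibitem{B82} J. E. Baumgartner, Order types of real numbers and other uncountable orderings, in Ordered Sets, Reidel, 1982, 239--277.
\bibitem{Be} M. G. Bell, On the combinatorial principle $P(\mf c)$, Fund. Math. 114 (1981), 149--157.
\bibitem{Br} J. Brendle, Mad families and iteration theory, in Logic and Algebra, Contemp. Math. 302 (2002), 1--31.
\bibitem{CCM} R. Camerlo, R. Carroy, A. Marcone, Linear orders: when embeddability and epimorphism agree, arXiv:1701.02020.
\bibitem{JS} H. Judah, S. Shelah, Souslin forcing, J. Symbolic Logic 53 (1988), 1188--1207.
\bibitem{Kr} J. Krueger, Combinatorial properties related to the higher Baumgartner's axiom, arXiv:2603.20905.
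\bibitem{MT} J. T. Moore, S. Todorcevic, Baumgartner's isomorphism problem for $\aleph_2$-dense suborders of $\mb R$, Arch. Math. Logic 56 (2017), 1105--1114.
\bibitem{Sh546} S. Shelah, Was Sierpi\'nski right? IV, J. Symbolic Logic 65 (2000), 1031--1054.
\bibitem{Sh26} S. Shelah, Consistency of square bracket partition relation, arXiv:2601.02923.
\bibitem{Si} W. Sierpi\'nski, Sur les types d'ordre des ensembles lin\'eaires, Fund. Math. 37 (1950), 253--264.
\bibitem{So} D. T. Soukup, Uncountable strongly surjective linear orders, arXiv:1706.10171.
\end{thebibliography}
\end{document}
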